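# Exact Law of the Orderphobic Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solvent close to a phase transition exerts forces on objects immersed in it. At a first-order order-disorder transition this is the orderphobic force, recently measured for one pair of solutes. Here we derive its strength, range and many-body form from a microscopic Hamiltonian, the square-lattice Potts model with any $q>4$, keeping all fluctuations. To leading order in solute size, the interaction of any number of solutes of any shape is the solution of a shortest-fence problem. Two identical solutes attract with a constant force $k_BT/\xi$, where $\xi$ is the correlation length of the disordered phase. Their perimeter fixes the range. The range of the collective attraction grows without bound with the number of solutes. We also bound the free energy, at every size and separation, by the probability of finding two separate bubbles. Finally, we show that the force between solutes of size $L$ occupies a temperature window of width $1/L$.

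**Introduction.** Forces mediated by a solvent organise colloids, membranes and proteins. Near a continuous transition, theory predicts the critical Casimir force [1], and measurements can be compared with it [2]. Near a first-order transition, Katira *et al.* proposed that solutes wetted by the disordered phase attract in order to shorten the interface around them [3]. Analogues have been studied at dynamical transitions [4,5].

Lunn *et al.* have now measured this Orderphobic Effect in a vibrated granular layer [6]. They found a free energy that rises roughly linearly with the separation $D$ and then levels off. They located the plateau near $2(R_0+2\delta R)$, where $R_0$ and $\delta R$ are the mean and standard deviation of the radius of an isolated bubble. The experiment does not say what fixes the slope, whether this rule for the range is general, or how more than two solutes interact.

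Bridging by wetting layers has been treated by capillarity arguments, density functional theory and two-state models of the rounding [7–9]. These approaches assume an interfacial or mean-field description. The two-disc limit of our formula is their macroscopic result, and we do not claim that expression as new. Rigorous work on the Potts model has treated single and double interfaces between prescribed boundary conditions, first for large $q$ [10] and recently for all $q>4$ [11]. To our knowledge, the interaction between solutes has not been derived from a microscopic model of an equilibrium order-disorder transition.

We give such a derivation. Our solvent is the $q$-state Potts model, whose transition at $T_c$ is first order for $q>4$ [12]. A solute is a connected cavity from which the bonds have been deleted. Its bubble is the connected region of unoccupied Fortuin–Kasteleyn bonds around it (see Methods). Free energies are in units of $k_BT$ and lengths in lattice spacings. All proofs are in the Supplementary Material.

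**A cavity nucleates a bubble of disorder.** Let $\xi(\mathbf n)$ be the correlation length of the disordered phase at $T_c$ in direction $\mathbf n$. Define the norm
$$\gamma(x)=\frac{|x|}{2\,\xi(x/|x|)} .$$
For a bounded set $K$, let $\mathcal P(K)$ be the perimeter of its convex hull, measured with $\gamma$. A segment is counted twice.

At $T_c$, moving a solute $K$ of diameter at most $L$ from the disordered phase into the ordered phase costs $\mathcal P(K)+o(L)$. Thus $\gamma$ is the line tension, as expected from Refs. [10,13]. For every $\delta>0$, the bubble $\mathcal C$ of an isolated solute obeys
$$\mathrm{Prob}\,[\mathcal P(\mathcal C)\ge s]\le C_\delta\,e^{-(1-\delta)s+(1+\delta)\mathcal P(K)} .\tag{1}$$
The bubble therefore has the same convex perimeter as the solute, up to $o(L)$.

**The free energy of interaction.** Let $\Delta F$ be the free energy of solutes $K_1,\dots,K_N$ relative to infinite separation. We measure the distance from the transition by a parameter $h$, which is proportional to $T_c-T$ near $T_c$.

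*Theorem 1.* Fix $q>4$, $N$ and $\delta>0$. Place $N$ solutes in the ordered phase ($h\ge0$), within a region of diameter $L\ge2$ and at mutual distances at least $A\ln L$, where $A$ depends only on $q$. Then, uniformly in their shapes and positions,
$$|\Delta F-U|\le\delta L+C_{q,N,\delta}\,(1+hL^2),\tag{2}$$
$$U=\min_\pi\sum_{B\in\pi}\mathcal P\Big(\bigcup_{i\in B}K_i\Big)-\sum_{i=1}^N\mathcal P(K_i).\tag{3}$$
The minimum runs over partitions $\pi$ of the solutes into groups. In particular, $\Delta F=U+o(L)$ whenever $hL\to0$.

The first term of Eq. (3) is the length of the shortest system of fences enclosing all the solutes, a known problem in computational geometry [14].

Consider two copies of $K$ displaced by $D\mathbf n$. Their joint hull is the Minkowski sum of the hull of $K$ and a segment, so its perimeter is $\mathcal P(K)+2\gamma(\mathbf n)D$. Hence
$$U(D)=\frac{\min(D-D_*,\,0)}{\xi(\mathbf n)},\qquad D_*=\xi(\mathbf n)\,\mathcal P(K).\tag{4}$$
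This is the ramp and plateau seen in Ref. [6], with no adjustable parameter. On the scale $L$, the force is $k_BT/\xi$ whatever the size or shape of the solutes. Along the lattice diagonal, the known correlation length [12,15] gives it explicitly:
$$\frac1\xi=\sqrt2\,\Big[\lambda+2\sum_{k\ge1}\frac{(-1)^k}{k}\tanh k\lambda\Big],\qquad\cosh\lambda=\frac{\sqrt q}{2}.$$

**The perimeter sets the range.** The lattice analogue of a disc is the Wulff shape $\mathcal W=\{y: y\cdot u\le\gamma(u)\text{ for all }u\}$. Call a solute *round* if it lies within a bounded Hausdorff distance of a translate of $R\mathcal W$, with $R\propto L$.

At $T_c$ the bubble of a round solute has thickness $o(L)$. The rule $2(R_0+2\delta R)$ would then put the range at contact. In fact, for every $q>4$, $D_*$ is at least $\sqrt2$ times the contact distance along either the axis or the diagonal. For an isotropic tension the ratio is $\pi/2$, and $\gamma$ does become isotropic as $q\downarrow4$ [16].

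The rule of Ref. [6] is therefore not general. Large solutes attract strongly at separations where their isolated bubbles almost never touch.

**Measuring the free energy by counting bubbles.** Let $t_1$ and $t_2=1-t_1$ be the probabilities that two solutes share one bubble or have two. Let $\chi$ be the probability that their bubbles would meet if each were sampled independently, with the other solute absent.

*Theorem 2.* In the ordered phase, for disjoint solutes of any size and separation and for every $T\le T_c$, we have $\Delta F\le0$ and
$$\ln t_2\le\Delta F\le\ln t_2-\ln(1-\chi).\tag{5}$$
For two identical round solutes at $T_c$, with a gap proportional to $L$,
$$\Delta F=\ln t_2+O(e^{-cL}),\qquad\frac{t_1}{t_2}=\exp\Big[\frac{D_*-D}{\xi(\mathbf n)}+o(L)\Big].\tag{6}$$

Reference [6] observed that the kink in the free energy coincides with the switch from one bubble to two. Equation (6) shows that, in this model, the second curve determines the whole of the first. The overlap of independent bubbles enters only as an error term.

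**Many-body attraction.** Place $n^2$ identical solutes on a square array of spacing $D$, aligned with the axes. Let $\xi$ and $D_*$ take their axial values. One fence around the whole array gives
$$U\le\frac{2(n-1)}{\xi}\Big[D-\frac{n+1}{2}D_*\Big].$$
The array is therefore bound for all $D<(n+1)D_*/2$, a range that grows as $\sqrt N$.

On the other hand, any group of two or more of these solutes has perimeter at least $\mathcal P(K)+D/\xi$. If $D\ge(k-1)D_*$, every subset of at most $k$ solutes therefore has $U=0$, while a large enough array is still bound. No many-body expansion truncated at a finite order can describe the effect.

**The force requires proximity to coexistence.** The last result is the counterpart of the single-phase control experiment of Ref. [6].

*Theorem 3.* Place $N$ solutes within a region of diameter $L$, at mutual distances at least $d$.

(a) In the disordered phase, for every $T\ge T_c$, we have $-CL^2e^{-cd}\le\Delta F\le0$.

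(b) In the ordered phase, if $d\ge\varepsilon L$ for a fixed $\varepsilon>0$, $L\to\infty$ and $hL\to\infty$, then $\Delta F\to0$.

The attraction thus has its full strength for $T_c-T\ll1/L$ and disappears for $T_c-T\gg1/L$.

**Discussion.** Reference [6] established the orderphobic force for one pair of solutes in one material. We have obtained its law, for arbitrary shapes and numbers of solutes, in a family of microscopic models. By duality, the same law holds for rigid clusters of aligned spins placed in the disordered phase.

The results have definite limits. They concern an equilibrium lattice model, so they do not prove that a driven granular layer obeys the same law. We report no experiment or simulation. We have not determined the $o(L)$ corrections, or the interaction at intermediate values of $hL$.

Equation (5) does suggest a direct test out of equilibrium. It needs neither reweighting nor a value for an effective temperature, and $t_2$ and $\chi$ could be estimated from images of two solutes and of one.

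**METHODS.** The Hamiltonian is $-J\sum_{\langle xy\rangle}\delta_{\sigma_x\sigma_y}$ on $\mathbb Z^2$. In the Fortuin–Kasteleyn representation [17], deleting a set of bonds multiplies the partition function by the probability that those bonds are unoccupied.

Call an edge of the dual lattice *open* if the bond it crosses is unoccupied. The open edges form a random-cluster model on a square lattice, with weight
$$(\sqrt q\,e^{-h})^{\#\text{open edges}}\;q^{\#\text{clusters}},\qquad h=\ln\frac{e^{J/k_BT}-1}{\sqrt q}.$$
The ordered Potts phase corresponds to the free measure $\phi^0_h$ of this model, and the disordered phase to the wired measure $\phi^1_h$. From here on, "edge" and "dual" refer to this model.

A solute is a finite connected set of edges $K_i$ that is forced to be open, and its bubble is its cluster. Write $[H]$ for the event that all edges of $H$ are open, and $K=\bigcup_iK_i$. In the ordered phase,
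$$e^{-\Delta F}=\frac{\phi^0_h([K])}{\prod_i\phi^0_h([K_i])}.\tag{7}$$
In the disordered phase, $\phi^1_h$ replaces $\phi^0_h$. These definitions and our proofs apply to all real $q>4$.

**Published results used.** For an edge set $\Lambda$, let $\phi^0_\Lambda$ and $\phi^1_\Lambda$ be the measures with all other edges closed and open, respectively. When $h$ is not shown, $h=0$. We use the following standard properties [17]:

- The FKG inequality, finite energy and the domain Markov property hold.
- The measures increase stochastically with the boundary condition and decrease with $h$. In particular, $\phi^0_\Lambda$ increases and $\phi^1_\Lambda$ decreases with $\Lambda$.
- Duality exchanges open with closed, free with wired, and $h$ with $-h$.
- An infinite cluster, if present, is unique.

For $q>4$, connections decay exponentially under $\phi^0$, and $\phi^1$ has an infinite cluster [12]. By FKG and subadditivity, $\nu=2\gamma$ is then a norm with the symmetry of the square, and
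$$\phi^0(0\leftrightarrow y)\le e^{-\nu(y)},\qquad\phi^0(0\leftrightarrow y)=e^{-\nu(y)+o(|y|)}.\tag{8}$$
Finally, $\mathcal P$ increases under inclusion and is additive under Minkowski sums. The $\gamma$-length of a closed curve is at least $\mathcal P$ of its points.

# SUPPLEMENTARY MATERIAL

Write $Q^r$ for the closed $r$-neighbourhood of $Q$, and $E(Q)$ for the set of edges contained in $Q$. Constants $C,c>0$ may change from line to line. A subscript $\delta$ marks dependence on $\delta$. Conditioning arguments in infinite volume are obtained as limits from finite volume.

## I. Comparison lemmas

**Lemma 1.**

(a) Let each event $A_j$ say that certain vertices lie in one cluster and that certain edges between them are open. For $h\ge0$, the $\phi^0_{\Lambda,h}$-probability that $A_1,\dots,A_m$ occur on distinct clusters is at most $\prod_j\phi^0_h(A_j)$.

(b) Let $A$ be an increasing event depending on the edges of $H$. For a vertex set $V$, let $\Lambda-V$ be the edges of $\Lambda$ not touching $V$. Then $\phi^0_{\Lambda,h}(A,\,H\not\leftrightarrow V)\le\phi^0_{\Lambda-V,h}(A)$.

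(c) For $h\le0$ and finite $K\subset\Lambda$,
$$0\le\ln\frac{\phi^1_{\Lambda,h}([K])}{\phi^1_h([K])}\le C\sum_{e\in K}e^{-c\,\mathrm{dist}(e,\Lambda^c)} .$$

*Proof.* For (a), condition on the cluster realising $A_1$. The edges not touching it carry a free measure, so induction applies.

For (b), condition on the union of the clusters meeting $V$. What remains is a free measure on a subset of $\Lambda-V$.

For (c), write each probability as a product of conditional probabilities that $e\in K$ is open, given that the earlier edges of $K$ are open. By duality, corresponding factors concern two free measures, one restricted to the dual of $\Lambda$. By (b), they differ by at most the $\phi^0$-probability that the dual edge $e^*$ is connected to the dual of $\Lambda^c$. This decays exponentially with the distance. Each factor is bounded below by finite energy, so we may take logarithms. ∎

Apply (c) to each $K_i$, with $\Lambda$ the complement of the earlier solutes. For solutes at mutual distances at least $d$ and $h\le0$,
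$$\prod_i\phi^1_h([K_i])\le\phi^1_h([K])\le e^{CL^2e^{-cd}}\prod_i\phi^1_h([K_i]).\tag{S1}$$
This proves Theorem 3(a).

For finite $H\subset\Lambda$, define
$$f_\Lambda(H)=\ln\frac{\phi^1_\Lambda(H\text{ open})}{\phi^0_\Lambda(H\text{ open})},\qquad g_\Lambda(H)=\ln\frac{\phi^0_\Lambda(H\text{ closed})}{\phi^1_\Lambda(H\text{ closed})}.$$

**Lemma 2.** For every event $A$ depending only on $H$,
$$e^{-f_\Lambda(H)}\phi^1_\Lambda(A)\le\phi^0_\Lambda(A)\le e^{g_\Lambda(H)}\phi^1_\Lambda(A).$$
Both $f$ and $g$ increase with $H$ and decrease with $\Lambda$. Duality exchanges them.

*Proof.* Given the states of the other edges of $H$, an edge is at least as likely to be open under $\phi^1_\Lambda$ as under $\phi^0_\Lambda$. The ratio of the two marginals on $H$ is therefore monotone in the configuration, with extremes at all open and all closed. This gives the bounds.

Applying the bounds to subsets of $H$ gives monotonicity in $H$. The remaining claims follow from monotonicity and duality of the measures. ∎

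## II. Upper bound on the cost of a bubble

The next lemma is a closed-curve version of the idea that an order-order interface costs at least two order-disorder interfaces [18].

**Lemma 3.** For each $\delta>0$ there is $r_\delta$ such that, for every compact convex $Q$ and every $\Lambda\supset E(Q^{r_\delta})$, both $f_\Lambda(E(Q))$ and $g_\Lambda(E(Q))$ are at most $(1+\delta)\mathcal P(Q)+C_\delta$.

*Proof.* Write $r=r_\delta$, to be chosen below. Put $H=E(Q^2)$ and $\Lambda'=E(Q^{r-2})$. Taking the dual of an edge and translating by $(\frac12,\frac12)$ moves it by less than 2. By Lemma 2, each of the two quantities is therefore at most $\min\{f_{\Lambda'}(H),g_{\Lambda'}(H)\}$. It suffices to prove
$$f_{\Lambda'}(H)+g_{\Lambda'}(H)\le2(1+\delta)\mathcal P(Q)+C_\delta .\tag{S2}$$

Let $A$ be the event that a dual circuit in $Q^{r-4}\setminus Q^2$ surrounds $Q^2$ and crosses only closed edges. Split $[H]\cap A$ according to the innermost such circuit $\Gamma$. Each piece depends only on the set $H_\Gamma\supset H$ of edges inside or crossed by $\Gamma$.

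Once the crossed edges are closed, the inside has the same free law under $\phi^0_{\Lambda'}$ and $\phi^1_{\Lambda'}$. The ratio of the two probabilities of this piece therefore equals the ratio for the event that all of $H_\Gamma$ is closed. That ratio is $e^{g_{\Lambda'}(H_\Gamma)}\ge e^{g_{\Lambda'}(H)}$. Summing over $\Gamma$ gives
$$\phi^0_{\Lambda'}([H])\ge e^{g_{\Lambda'}(H)}\,\phi^1_{\Lambda'}([H]\cap A),$$
or equivalently
$$f_{\Lambda'}(H)+g_{\Lambda'}(H)\le-\ln\phi^1_{\Lambda'}(A\mid[H]).$$
By duality, the last probability is that of an open circuit under a free measure.

By Eq. (8), for large $m$ we have $\phi^0(0\leftrightarrow y)>e^{-(1+\delta/2)\nu(y)}$ for all lattice vectors with $m/2\le|y|\le2m$. There are finitely many such vectors. The same bounds therefore hold for the free measure in a box of some radius $M\ge2m$. Set $r=20M$.

Mark dual vertices $y_1,\dots,y_k$ in cyclic order along $\partial Q^{r/2}$, each within distance 1 of it, with consecutive distances in $[m/2,2m]$. Then
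$$\sum_j\nu(y_{j+1}-y_j)\le2(1+C/m)\,(\mathcal P(Q)+Cr).$$
If each $y_j$ is joined to $y_{j+1}$ within the box of radius $M$ about $y_j$, the paths wind around $Q^2$ and $A$ occurs. FKG now gives (S2), provided $m$ is large enough. ∎

## III. Lower bound on the cost of a bubble

We replace the bubble by a polygon, in the spirit of Ref. [19]. We then wrap it in a wired boundary, which turns its single interface into a double one whose cost is controlled by Eq. (8).

**Lemma 4.** For every $\delta>0$, every nonempty finite edge set $K$ and every $s\ge0$,
$$\phi^0\big([K],\ K\text{ lies in one cluster }\mathcal C,\ \mathcal P(\mathcal C)\ge s\big)\le C_\delta\,e^{-(1-\delta)s}\,\phi^1([K]).$$

*Proof. Step 1: a polygon.* Let $u_1,\dots,u_n$ be equally spaced unit vectors. Let $x_j$ be a vertex of $\mathcal C$ maximising $x\cdot u_j$, with ties broken by a fixed rule. Put $\mathbf x=(x_1,\dots,x_n)$ and
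$$Q=\{y:y\cdot u_j\le x_j\cdot u_j\text{ for all }j\}\supset\mathcal C .$$
Between $x_j$ and $x_{j+1}$, the boundary of $Q$ consists of two segments whose directions differ by $2\pi/n$. Since $\gamma$ is Lipschitz, we can fix $n=n_\delta\ge8$ so that
$$\mathcal P(Q)\le(1+\delta)\,\mathcal P(\{x_1,\dots,x_n\}).\tag{S3}$$
Let $B_{\mathbf x}$ be the event that $K$ is open and lies in one cluster with these extreme vertices. Set $\Lambda=E(Q^{r+1})$, where $r\ge r_\delta$ will depend only on $\delta$.

*Step 2: changing the boundary condition.* For a given $\mathcal C$ to be a cluster, the edges leaving it must be closed, which is a decreasing event. Given that event, the edges between its vertices have a law independent of the rest of the system. Hence $\phi^0(B_{\mathbf x})\le\phi^0_\Lambda(B_{\mathbf x})$.

The event $B_{\mathbf x}$ depends only on $E(Q^1)$. Lemmas 2 and 3 therefore give
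$$\phi^0(B_{\mathbf x})\le C_\delta\,e^{(1+\delta)\mathcal P(Q)}\,\phi^1_\Lambda(B_{\mathbf x}).\tag{S4}$$

*Step 3: cutting the outer boundary.* On $B_{\mathbf x}$, let $\Gamma$ be the dual circuit forming the outer boundary of $\mathcal C$. From each $x_j$, draw a lattice half-line in an axis direction within $45^\circ$ of $u_j$. It leaves $Q$ immediately and never returns, so it crosses $\Gamma$ only at its first edge. It has at most $2(r+1)$ edges in $\Lambda$.

Open all these edges. By finite energy, the set of modified configurations has probability at least $\phi^1_\Lambda(B_{\mathbf x})/C_\delta$. The set $K$ remains open, and $\Gamma$ is cut into at most $n$ arcs.

These arcs lie in distinct dual clusters. Indeed, any two arcs are separated on $\Gamma$ by two of the cuts. The two corresponding half-lines, together with a path in $\mathcal C$, form an open curve that closes at infinity or where the half-lines meet. This curve crosses $\Gamma$ only at those two cuts, so it separates the two arcs.

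The endpoints of the arcs are adjacent to the $x_j$, so there are at most $C_\delta$ choices for them. Replacing each arc by its chord and restoring the cuts gives a closed curve passing within distance 1 of every $x_j$. The $\nu$-lengths of the chords therefore sum to at least $2\mathcal P(\{x_j\})-C_\delta$.

Given $[K]$, the dual configuration has a free measure. Lemma 1(a), Eq. (8) and (S3) yield
$$\phi^1_\Lambda(B_{\mathbf x})\le C_\delta\,e^{-2(1-\delta)\mathcal P(Q)}\,\phi^1_\Lambda([K]).\tag{S5}$$

*Step 4: summing.* Each layer of $Q$ of unit depth contains at most $C(\mathcal P(Q)+1)$ edges. For large $r$, Lemma 1(c) therefore gives $\phi^1_\Lambda([K])\le e^{\delta\mathcal P(Q)+1}\phi^1([K])$. Combining this with (S4) and (S5),
$$\phi^0(B_{\mathbf x})\le C_\delta\,e^{-(1-4\delta)\mathcal P(Q)}\,\phi^1([K]).$$
Since $Q$ contains $K$, at most $C_\delta(k+1)^{2n}$ tuples $\mathbf x$ have $\mathcal P(Q)\le k$. Sum over those with $\mathcal P(Q)\ge s$, absorb the polynomial into the exponential, and rename $\delta$. ∎

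## IV. Proof of Theorem 1

Write $K_B=\bigcup_{i\in B}K_i$, and let $\Phi$ be the minimum in Eq. (3).

For a group $B$, let $Q$ be the convex hull of $K_B$ and put $\Lambda=E(Q^{r_\delta})$. Changing the parameter from $0$ to $h$ alters probabilities in $\Lambda$ by a factor of at most $e^{h|\Lambda|}$. By monotonicity and Lemmas 2 and 3,
$$\phi^0_h([K_B])\ge e^{-h|\Lambda|}\phi^0_\Lambda([K_B])\ge e^{-(1+\delta)\mathcal P(K_B)-C_\delta(1+hL^2)}\,\phi^1([K_B]).\tag{S6}$$
Multiplying over an optimal partition and using FKG twice gives
$$\phi^0_h([K])\ge e^{-(1+\delta)\Phi-C_\delta(1+hL^2)}\prod_i\phi^1([K_i]).$$

Conversely, $\phi^0_h([K])\le\phi^0([K])$. On $[K]$, the clusters partition the solutes. Lemma 1(a), Lemma 4 and FKG give
$$\phi^0([K])\le C_\delta\sum_\pi\prod_{B\in\pi}e^{-(1-\delta)\mathcal P(K_B)}\phi^1([K_B])\le C_\delta\,e^{-(1-\delta)\Phi}\,\phi^1([K]).$$
For $A$ large enough, (S1) bounds $\phi^1([K])$ by $C\prod_i\phi^1([K_i])$. Since $\Phi\le CL$,
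$$\left|\,\ln\frac{\phi^0_h([K])}{\prod_i\phi^1([K_i])}+\Phi\,\right|\le C\delta L+C_\delta(1+hL^2).\tag{S7}$$
Apply (S7) to all the solutes together and to each one alone, and insert the results in Eq. (7). Renaming $\delta$ gives Eq. (2). ∎

The case $N=1$, $h=0$ of (S7) is the transfer free energy stated in the main text. Dividing Lemma 4 by (S6) gives Eq. (1).

## V. Round solutes

Write $|Q|$ for area. The Wulff inequality [19] states that $\mathcal P(Q)^2\ge4|\mathcal W||Q|$ for convex $Q$, with equality for dilates of $\mathcal W$.

Suppose the bubble of a round solute reaches a distance $\varepsilon L$ from it. Its hull then has area at least $|R\mathcal W|+cL^2$, so its perimeter exceeds $\mathcal P(K)$ by at least $cL$, with $c$ depending on $\varepsilon$. By Eq. (1), this has probability at most $Ce^{-cL}$. The bubble therefore has thickness $o(L)$, and $\chi\le Ce^{-cL}$ for two round solutes whose gap is proportional to $L$.

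Let $\gamma_a$ and $\gamma_d$ be the tensions along the axis and the diagonal. By symmetry, $\mathcal W$ contains the octagon with vertices at distances $\gamma_a$ on the axes and $\gamma_d$ on the diagonals. Hence $|\mathcal W|\ge2\sqrt2\,\gamma_a\gamma_d$.

Along either of these directions, the contact distance is $2R\gamma(\mathbf n)$ and $D_*=R|\mathcal W|/\gamma(\mathbf n)$, up to bounded errors. Their ratio tends to $|\mathcal W|/(2\gamma(\mathbf n)^2)$. This is at least $\sqrt2$ in the direction of smaller tension, and equals $\pi/2$ if $\mathcal W$ is a disc.

## VI. Proof of Theorem 2

FKG gives $\Delta F\le0$. Next,
$$t_2\,e^{-\Delta F}=\frac{\phi^0_h([K],\,K_1\not\leftrightarrow K_2)}{\phi^0_h([K_1])\,\phi^0_h([K_2])}.$$
Condition on the cluster of $K_1$, with vertex set $V$. The right side becomes the average, over the bubble of the isolated solute $K_1$, of
$$\frac{\phi^0_{\mathbb E-V,h}([K_2])}{\phi^0_h([K_2])}.$$
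Here $\mathbb E$ is the set of all edges, and the ratio is zero if $V$ meets $K_2$.

By monotonicity the ratio is at most 1. By Lemma 1(b) it is at least $\phi^0_h(K_2\not\leftrightarrow V\mid[K_2])$, whose average is $1-\chi$. Thus
$$1-\chi\le t_2\,e^{-\Delta F}\le1,\tag{S8}$$
which is Eq. (5). Section V then gives the first part of Eq. (6).

For the second part, take $h=0$ and let $G=[K]\cap\{K_1\leftrightarrow K_2\}$. Lemma 4 gives $\phi^0(G)\le e^{-\mathcal P(K)+o(L)}\phi^1([K])$.

For the reverse bound, FKG and uniqueness of the infinite cluster give $\phi^1(0\leftrightarrow y)\ge\theta^2$ for all $y$, where $\theta=\phi^1(0\leftrightarrow\infty)>0$. For fixed $m$, each connection with $|y|\le m$ therefore occurs within a box of some radius $M$ with probability at least $\theta^2/2$.

Chain such connections along a segment from $K_1$ to $K_2$. By FKG, $G$ occurs within distance $2M+1$ of the hull of $K$ with $\phi^1$-probability at least $e^{-C(L/m+1)}\phi^1([K])$. Lemmas 2 and 3 transfer this bound to $\phi^0$ at a cost of $e^{-(1+\delta)\mathcal P(K)-o(L)}$. Since $m$ and $\delta$ are arbitrary,
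$$\phi^0(G)=e^{-\mathcal P(K)+o(L)}\phi^1([K]).$$
Together with (S1) and (S7), this gives
$$t_1\,e^{-\Delta F}=e^{\mathcal P(K_1)+\mathcal P(K_2)-\mathcal P(K)+o(L)} .$$
For identical solutes the exponent is $(D_*-D)/\xi+o(L)$. Dividing by $t_2e^{-\Delta F}$, which tends to 1 by (S8), completes the proof. ∎

## VII. Proof of Theorem 3(b)

Let $\Lambda_k=[-k,k]^2$. Let $a_\ell$ be the probability that $\Lambda_\ell\leftrightarrow\partial\Lambda_{3\ell}$ under the wired measure in $\Lambda_{3\ell}$ at parameter $h$. We first show that $a_\ell\to0$ when $\ell\to\infty$ and $h\ell\to\infty$.

The free and wired partition functions of this box differ by a factor of at most $q^{C\ell}$, for every $h$. The $h$-derivative of their log-ratio is the difference between the mean numbers of open edges. At some $h'\in[0,h]$, this difference is therefore at most $C\ell/h$. By monotonicity, it suffices to bound $a_\ell$ at $h'$.

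Couple the free and wired configurations monotonically, so that they disagree on at most $C\ell/h$ edges on average. Let $X$ count the vertices joined to the boundary in the wired configuration. For any $M$, each such vertex lies within $M$ of the boundary, or within $M$ of a disagreement, or is joined to distance $M-1$ in the free configuration. Hence
$$\langle X\rangle\le C\big(M\ell+M^2\ell/h+\ell^2e^{-cM}\big).$$
Taking the limit first and then $M\to\infty$ shows that $\langle X\rangle/\ell^2\to0$.

Fix $\eta>0$. If $X\le\eta\ell^2$, then for some $k\in[2\ell,3\ell)$ at most $\eta\ell$ vertices of $\partial\Lambda_k$ are joined to the boundary.

For a given $k$, explore the cluster of the boundary using only edges outside $E(\Lambda_k)$. Let $Y$ be the set of vertices it reaches on $\partial\Lambda_k$. The unexplored edges carry a free measure with $Y$ wired, and this wiring changes probabilities by a factor of at most $q^{|Y|}$. Summing over $k$,
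$$a_\ell\le\frac{\langle X\rangle}{\eta\ell^2}+\ell\,q^{\eta\ell}\,\phi^0(\Lambda_\ell\leftrightarrow\partial\Lambda_{2\ell}).$$
For small $\eta$, exponential decay makes this tend to zero.

Now take $\ell=\lfloor\varepsilon L/100\rfloor$. A path between two solutes passes through a point whose distance from $K$ is $\varepsilon L/3$. Such points are covered by a bounded number of translates of $\Lambda_\ell$ whose concentric copies of $\Lambda_{3\ell}$ avoid $K$. The path crosses one of these annuli.

By comparison of boundary conditions, the probability $t_N$ that all $N$ bubbles are distinct is therefore at least $1-C_\varepsilon a_\ell$. Lemma 1(a) and FKG give $\ln t_N\le\Delta F\le0$, so $\Delta F\to0$. ∎
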